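\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\vs}{\mathbf s}
\newcommand{\ee}{\mathbf e}
\newcommand{\rr}{\mathsf r}
\newcommand{\hS}{\widehat S}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{[\![#1]\!]}
\allowdisplaybreaks

\title{\large\bf Rare mutations under fluctuating selection in the spatial Lambda-Fleming-Viot model: arbitrary impact and the exact range of the superprocess limit}
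\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a rare allele in the spatial Lambda-Fleming-Viot model when selection is driven by a rapidly changing random environment. Chetwynd-Diggle and Klimek obtained superBrownian motion in a random environment as the scaling limit when the impact of reproduction events vanishes very quickly. We give a necessary and sufficient condition for this convergence. It holds in every dimension and, for $d\ge2$, for every sequence of impacts, including a fixed one. If the condition fails by an unbounded factor, the allele dies out instantly. In the plane the growth rate of the limit depends on the speed of the environment, and can take any value between those of the It\^o and Stratonovich interpretations of the environmental noise.

\medskip
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60J68, 60F17. Secondary: 60K37, 92D15.
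\end{abstract}

\tableofcontents

\section{Introduction}

The fate of a new mutation is largely decided while it is rare. Suppose that its carriers are favoured at some times and places and disfavoured at others. Which process describes them during this phase, and for which populations can the description be trusted? We consider these questions for the spatial Lambda-Fleming-Viot model (SLFV) of \citet{BEV}, in which reproduction events replace a proportion of the population, called the impact, in a randomly placed ball.

For a neutral mutation the answer is superBrownian motion. \citet{CDE} proved this under a `sparsity' condition which forces the impact to vanish. \citet{CP20} treated a fixed impact in dimensions $d\ge2$. This corresponds to a finite neighbourhood size, so that a mutant is always surrounded by a sizeable proportion of relatives, and the branching rate has to be renormalised.

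Fluctuating selection was introduced into the SLFV by \citet{BEK}. For a rare type, \citet{CDK} used a lookdown construction to obtain convergence to the superBrownian motion in a random environment of \citet{My}. Their hypotheses are much stronger than those needed in the neutral case, see Remark~\ref{rem:compare}. \citet{KR} considered an environment which is constant in time, again in a sparse regime. We know of no superprocess limit for the SLFV in a random environment with fixed impact.

We determine exactly when the limit theorem of \citet{CDK} holds, without assuming that the impact vanishes, and two new effects appear. First, selection which is unbiased for an isolated mutant is biased against a mutant surrounded by relatives. This produces a loss of mass, which turns out to be the only obstruction to convergence. Second, in the plane a mutant has relatives on all spatial scales, and the growth rate of the limit remembers the scale on which the environment changes.

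The model has no convenient dual, and we do not need one. We use the perturbed test functions of \citet{Ku}, as do \citet{BEK} and \citet{CDK}, but we build them from the semigroup of the \emph{neutral} model. They can then be estimated through neutral ancestral lineages, although the selective part of the generator diverges. Replacing a local function of the population by its neutral expectation after a short time is an idea from the work of \citet{CDP} and \citet{CP05} on the voter model and its perturbations. Our planar estimates for lineages have antecedents as well. For two lineages and fixed impact, see \citet{EFPS} and \citet{CP20}. For three lattice random walks, coalescence on a logarithmic timescale is due to \citet{CG}, and the $(\log t)^{-3}$ decay of the non-coalescence probability to \citet{CMP}. We need versions which are uniform in the impact, and prove them here.

\subsection{Statement of main results}

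Fix $d\ge1$, $r>0$ and $u,\theta^*\in(0,1)$, and let $V_r$ be the volume of a ball of radius $r$. At stage $N$ there are parameters $M$, $J\ge1$, $K$, $\hS$, $\vs\in(0,1]$ and $\theta\in(0,\theta^*]$, all of which may depend on $N$. Put
\[
\eps=r/M,\qquad \rho=u/J,\qquad \nu=N\rho V_r,\qquad \lambda=\hS^2 .
\]
We write $B(x)$ for the ball of radius $\eps$ about $x$, and $|B|$ for its volume.

\begin{definition}[Environment]
Let $\pi$ be the law of a measurable, centred, $\{-1,1\}$-valued random field on $\IR^d$ whose covariance $q(x,y)$ is uniformly continuous. The environment $\zeta_t$ starts with law $\pi$ and is resampled from $\pi$ at rate $\lambda$.
\end{definition}

\begin{definition}[SLFV with fluctuating selection]\label{def:model}
The frequency of the rare type is a function $w_t:\IR^d\to[0,1]$, where $w_0$ is deterministic and has compact support. Events $(t,x)$ form a Poisson process of intensity $NM^d\dd t\dd x$, independent of the environment. Each event is selective with probability $\vs$, and neutral otherwise. A parental location $z$ is drawn uniformly from $B(x)$. The parental type $\iota\in\{0,1\}$ equals $1$ with probability
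\[
w_{t-}(z)\quad\text{in a neutral event},\qquad
\frac{(1+\theta\zeta_t(z))\,w_{t-}(z)}{1+\theta\zeta_t(z)\,w_{t-}(z)}\quad\text{in a selective event}.
\]
The state $w=w_{t-}$ is then replaced by $w^{x,\iota}=w+\rho\ind_{B(x)}(\iota-w)$. We set $X^N_t(\mathrm dx)=Kw_t(x)\dd x$.
\end{definition}

This is the model of \citet{CDK}, with the parental probabilities that appear in the generator in their Section~4.2. Their symmetry condition says that the relative fitness of the rare type has the form $1+\theta\zeta$. They keep $\theta$ fixed and take $\vs=s\hS/S$. The number of events that meet the support of $w$ is dominated by a Yule process, so $(w_t,\zeta_t)$ is a non-explosive jump process.

\begin{definition}[SuperBrownian motion in a random environment]\label{def:sbmre}
$\mathrm{SBMRE}(m,g,a,c)$ is the continuous process with values in the space $\mathcal M_F(\IR^d)$ of finite measures such that, for all $\phi\in C^3_b(\IR^d)$,
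\[
X_t(\phi)-X_0(\phi)-\int_0^tX_s\big(\tfrac m2\Delta\phi+g\phi\big)\dd s
\]
is a local martingale with quadratic variation
\[
\int_0^t\Big(aX_s(\phi^2)+c\iint q(x,y)\phi(x)\phi(y)X_s(\mathrm dx)X_s(\mathrm dy)\Big)\dd s .
\]
\end{definition}

Uniqueness in law is recalled in Appendix~\ref{app:unique}. Our results involve $c_\rho=(2-2\rho)/(2-\rho)$ and the following quantities.
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|ccc}
&\gamma_N&\alpha_N&\varpi\\ \hline
d=1&1&1&\rho M\\
d=2&\dfrac1{1+\rho\log M}&\dfrac{1+\rho\log^+(M/\hS)}{1+\rho\log M}&\min\{1,\rho\log M\}\\
d\ge3&\gamma^{\rm esc}(\rho)&1&\rho
\end{array}
\]
Here $\gamma^{\rm esc}(\rho)$ is the probability that two neutral lineages, started at independent uniform points of $B(0)$, never merge (see Section~\ref{sec:lineages}). It depends only on $d$ and $\rho$. One can think of $\varpi$ as the order of the frequency of mutants at the location of a typical mutant.

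Throughout the paper we assume that $X_0^N\to X_0\ne0$ weakly, that $M,K,\hS\to\infty$ and $\vs\to0$, and that
\begin{equation}\label{eq:scaling}
\begin{gathered}
m_N:=\frac{2r^2V_ruN}{(d+2)JM^2}\to m,\qquad
a_N:=\gamma_N\frac{u^2V_r^2NK}{J^2M^d}\to a,\\
b_N:=c_\rho\gamma_N\frac{uV_rN\vs\theta}{J\hS}\to b,\qquad \alpha_N\to\alpha,
\end{gathered}
\end{equation}
with $m,a,b\in(0,\infty)$. These conditions fix the parameters of the limit. For $d\ge2$ they allow any sequence $J\ge1$. For $d=1$ they give $\rho M\asymp1/K$, so the rarity of the mutation already forces $\varpi\to0$.

\begin{theorem}\label{thm:main}
Let $\chi_N=\hS\,\theta\,\varpi$.
\begin{enumerate}
\item[(i)] The sequence $X^N$ converges weakly in $D([0,\infty),\mathcal M_F(\IR^d))$ to $\mathrm{SBMRE}(m,\alpha b^2,a,2b^2)$ started from $X_0$ if and only if $\chi_N\to0$.
\item[(ii)] If $\chi_N\to\infty$, then $\sup_{t_0\le t\le T}X^N_t(1)\to0$ in probability for all $0<t_0<T$.
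\end{enumerate}
\end{theorem}

Between the two regimes the loss of mass survives as a death rate. Start three neutral lineages at one point. Let $Q_N$ be the conditional probability that the first two have merged by time $1$, given that the first and the third have not.

\begin{theorem}\label{thm:window}
Let $d\ge3$, or let $d=2$ and $\log J=o(\log M)$. If $\hS\theta Q_N\to\chi\in(0,\infty)$, then $\chi_N\asymp1$ and $X^N$ converges weakly to $\mathrm{SBMRE}(m,\alpha b^2-\chi b,a,2b^2)$.
\end{theorem}

We do not identify the limit when $\chi_N\asymp1$ and either $d=1$, or $d=2$ and $J$ is at least a power of $M$. Theorem~\ref{thm:main} has no such exception.

\begin{remark}\label{rem:compare}
For fixed $\theta$, which is the setting of \citet{CDK}, the condition $\chi_N\to0$ reads
\[
\frac{\hS M}J\to0\quad(d=1),\qquad \frac{\hS\log M}J\to0\quad(d=2),\qquad \frac{\hS}J\to0\quad(d\ge3),
\]
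and it implies $\gamma_N,c_\rho,\alpha_N\to1$. This is the sparsity condition of \citet{CDE} with an extra factor $\hS$, which may grow arbitrarily slowly.

\citet{CDK} assume that $N^2/(KJ^2M^d)\to0$ and that $N(K/J)^n\to0$ for some $n$. Their scaling gives $K/J\asymp M^{d-2}$ and $\hS=o(M^2)$, so as stated these hypotheses force $d=1$ and $M^4/J\to0$, and hence $\chi_N\to0$. Their theorem is thus a special case of Theorem~\ref{thm:main}, up to the normalisation of the constants. (Our coefficient $2b^2$ agrees with their non-spatial limit.) The hypothesis on $N(K/J)^n$ cannot simply be dropped. For $d\ge3$, $J=M^{1/2}$ and $\hS=M$, all their other hypotheses can be met and the mutation dies out.
\end{remark}

\begin{remark}
Let $d=2$, $J=1$, $N=M^2$, $K=\log M$, $\vs=1/\log M$ and $\theta=\hS M^{-2}\log^2M$. For any $\alpha\in(0,1)$ the choice $\hS=M^{1-\alpha}$ gives $\alpha_N\to\alpha$ and $\chi_N\to0$. The choices $\hS=\log M$ and $\hS=M/\log^2M$ do the same for $\alpha=1$ and $\alpha=0$. The constants $m,a,b$ are the same in all these cases. So the growth rate takes every value between $0$ and $b^2$, which correspond to reading the environmental noise in the sense of It\^o and of Stratonovich respectively.
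\end{remark}

\subsection{Structure of the paper}

Section~\ref{sec:lineages} contains the estimates for two and three neutral lineages. In Section~\ref{sec:timescales} we construct the perturbed test functions and show that, inside time integrals, a polynomial in $w$ may be replaced by its neutral expectation after a short time. Section~\ref{sec:mp} derives an approximate martingale problem with a loss term. That term is analysed in Section~\ref{sec:loss}, where both theorems are proved. Appendices~\ref{app:walk} and~\ref{app:unique} collect facts about a single lineage and about the limiting process.

\section{Ancestral lineages of the neutral SLFV}\label{sec:lineages}

The lineages are driven by the events of Definition~\ref{def:model}. At an event centred at $x$, each lineage in $B(x)$ is marked independently with probability $\rho$. The marked lineages merge and jump to one uniform point of $B(x)$, and from then on they behave as a single lineage. Distinct lineages may start at the same point. Any subfamily of the lineages evolves by the same rules.

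Let $A$ and $P_t$ be the generator and semigroup of the neutral model ($\vs=0$). Start lineages $\xi^1,\dots,\xi^n$ at $y_1,\dots,y_n$. At time $t$ give each group of merged lineages an independent type, equal to $1$ with probability $w$ evaluated at its position. If $\iota_i$ is the type of lineage $i$, the duality of \citet{BEV} states that
\begin{equation}\label{eq:dual}
P_t\Big(\prod_{i=1}^nw(y_i)\Big)=\IE\Big[\prod_{i=1}^n\iota_i\Big].
\end{equation}
It holds for all points $y_i$, distinct or not, as one sees by expanding $\prod_iw^{x,\iota}(y_i)$ and using $\iota^2=\iota$.

A single lineage is a random walk with jump rate $\nu$ and jump density $h(y)=|B(0)\cap B(y)|/|B|^2$. It has variance $m_Nt$ in each coordinate. We write $T_t$ for its semigroup and $\psi=\nu(1-\hat h)$ for its characteristic exponent. Then
\begin{equation}\label{eq:psi}
\hat h\ge0,\qquad \int\hat h(k)\dd k\le CM^d,\qquad c\min\{|k|^2,\nu\}\le\psi(k)\le C|k|^2 .
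\end{equation}

For two lineages let $\tau$ be the time at which they merge and $D_t=\xi^1_t-\xi^2_t$. We write $\IP_y$ if $D_0=y$, and $\IP_h$ if $D_0$ has density $h$. Put $\gamma(t)=\IP_0[\tau>t]$ and $\bar\gamma(t)=\IP_h[\tau>t]$. The symbol $\ee_\mu$ denotes an independent exponential time of rate $\mu$. We shall compare the resolvents
\[
R_\mu f(y)=\IE_y\int_0^\tau e^{-\mu t}f(D_t)\dd t,\qquad R^0_\mu f=\int_0^\infty e^{-\mu t}T_{2t}f\dd t .
\]

\subsection{Scaling}

Constants $c,C>0$ do not depend on $N$, which is always taken large. Put
\[
\ell=1/\gamma_N,\quad \kappa=1/\alpha_N,\quad \delta=K\rho|B|,\quad \beta=\nu\vs\theta/\sqrt\lambda,\quad t_N=(\log M)^{-20}.
\]
Then \eqref{eq:scaling} gives
\begin{equation}\label{eq:orders}
\nu\asymp M^2,\quad \nu\delta=a_N\ell,\quad \beta=\frac{b_N\ell}{c_\rho}\asymp\ell,\quad K\asymp\frac{\ell M^{d-2}}\rho,\quad 1\le\kappa\le\min\{\ell,1+\log\lambda\}.
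\end{equation}
We always have $\ell\le C\log M$; for $d\ge3$ this follows from Proposition~\ref{prop:two}(c). Passing to subsequences, we may assume that the model is either \emph{sparse}, meaning $\varpi\to0$, or \emph{dense}, meaning $\varpi\ge c$. Since $\lambda/\nu=\sqrt\lambda\,\theta\vs/\beta$,
\begin{equation}\label{eq:slow}
\text{if the model is dense and $\chi_N$ is bounded, then }\lambda/\nu\to0 .
\end{equation}

For $d=2$ we measure time and distance by
\[
\Lambda(t)=\frac1\rho+\frac12\log(1+\nu t),
\]
and call $\Lambda(|y|^2)$ the \emph{scale} of the separation $y$. Multiplying $t$ by $x\ge1$ increases $\Lambda(t)$ by at most $\frac12\log x$. We have $\rho\Lambda(t)\sim\ell$ uniformly on $[t_N,3]$. The ratio $\Lambda(1/\lambda)/\Lambda(1)$ is comparable to $\alpha_N$ and tends to $\alpha$.

\subsection{Main results of this section}

\begin{proposition}\label{prop:two}
\begin{enumerate}
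\item[(a)] For $f\ge0$ we have $\|R_\mu f\|_\infty\le2\|R_\mu^0f\|_\infty$. In particular $\|\mu R_\mu f\|_\infty\to0$ if $0\le f\le C$, $\mu/\nu\to0$ and $\mu^{d/2}\|f\|_1\to0$.
\item[(b)] In the sparse case, $\sup_y\IP_y[\tau\le3]\le C\varpi$.
\item[(c)] If $d\ge3$, then $\gamma_N\ge c$, and $\sup_y\IP_y[t<\tau<\infty]\to0$ as $\nu t\to\infty$.
\item[(d)] Let $d=2$ and $\eta>0$. As $\Lambda(t)\to\infty$, uniformly in $N$ and $y$,
\begin{gather}
\IP_y[\tau\le t]=\Big(1-\frac{\Lambda(|y|^2)}{\Lambda(t)}\Big)^++o(1),\label{eq:hit}\\
\bar\gamma(t)\sim\frac1{\rho\Lambda(t)},\qquad \gamma(t)\sim\IP_0[\tau>\ee_{1/t}]\sim\frac{c_\rho}{\rho\Lambda(t)},\label{eq:surv}\\
\IP_y\big[\tau>t,\ \Lambda(|D_t|^2)\le(1-\eta)\Lambda(t)\big]\to0.\label{eq:sep}
\end{gather}
For $y=0$ the probability in \eqref{eq:sep} is $o(\gamma(t))$.
\item[(e)] In every dimension, $\bar\gamma(t)\sim\gamma_N$ and $\gamma(t)\sim c_\rho\gamma_N$ uniformly on $[t_N,3]$, and $\IP_0[\tau>\ee_\lambda]\le C\kappa/\ell$.
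\end{enumerate}
\end{proposition}

The growth rate of the limit comes from the following experiment. Run two lineages from $0$ until the time $\ee=\ee_\lambda$. Let $U,U'$ be independent and uniform in $B(0)$, and set
\[
Z=\xi^1_\ee+U+U',\qquad Z'=\xi^2_\ee,\qquad \omega=1-\rho\ind\{Z'\in B(\xi^1_\ee+U)\}.
\]
Now start three new lineages $\Xi^1,\Xi^2,\Xi^3$ at $Z,Z,Z'$, and let $\tau^*$ be the time of their first merger. Define
\[
p_N(t)=(c_\rho\gamma_N)^{-2}\,\IE[\omega;\ \tau>\ee,\ \tau^*>t].
\]

\begin{proposition}\label{prop:three}
The sequence $p_N(t_N)$ is bounded, and $p_N(t_N)-p_N(2)\to0$. If $d\le2$, or if $\chi_N$ is bounded, then $p_N(t_N)\to\alpha$.
\end{proposition}

We also note that, by optional stopping,
\begin{equation}\label{eq:displace}
\IE\big[|\xi^1_\ee|^2;\tau>\ee\big]\le C\,\IE[\tau\wedge\ee]=C\lambda^{-1}\IP_0[\tau>\ee].
\end{equation}

\subsection{Two lineages - proof of Proposition~\ref{prop:two}}

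At separation $y$ the lineages merge at rate $\rr(y)=\nu\rho|B|h(y)$. Compared with two independent walks, each lineage loses those jumps at which the other one is also marked. Hence the generator of $D$, killed at $\tau$, is
\[
2\nu(h*f-f)-2\rr\,(\Pi f-f)-\rr f,\qquad
\rr(y)\Pi(y,\mathrm dy')=\frac{\nu\rho}{|B|^2}|B(0)\cap B(y)\cap B(y')|\dd y' .
\]
This operator is symmetric with respect to Lebesgue measure. The function $\rr$ and the probability kernel $\Pi$ are supported in the ball of radius $2\eps$. The resolvent identity gives
\begin{equation}\label{eq:resolvent}
R_\mu f=R^0_\mu f+R_\mu\big[\rr\,(R^0_\mu f-2\Pi R^0_\mu f)\big].
\end{equation}
Put $U_\mu(y)=R_\mu\rr(y)=\IP_y[\tau\le\ee_\mu]$ and $G_\mu=R^0_\mu\rr$. As $U_\mu\le1$, the inequality in (a) follows from \eqref{eq:resolvent}. The rest of (a) follows from the bound $T_tf\le e^{-\nu t}\|f\|_\infty+\min\{\|f\|_\infty,Ct^{-d/2}\|f\|_1\}$, see Lemma~\ref{lem:walk}.

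Taking $f=\rr$ in \eqref{eq:resolvent}, and using symmetry for the second identity, we get
\begin{equation}\label{eq:UG}
G_\mu=U_\mu+R_\mu\big[\rr\,(2\Pi G_\mu-G_\mu)\big],\qquad
\int U_\mu=\int\rr\,R_\mu1=\IP_h[\tau>\ee_\mu]\int G_\mu .
\end{equation}
Two lineages at the same point are first affected at rate $(2-\rho)\nu$. With probability $c_\rho$ they do not merge at that event, and their separation then has density $h$. Thus
\begin{equation}\label{eq:first}
\IP_0[\tau>\ee_\mu]=x+(1-x)c_\rho\IP_h[\tau>\ee_\mu],\qquad x=\frac\mu{\mu+(2-\rho)\nu}.
\end{equation}

\emph{Proof of (b).} By \eqref{eq:psi}, in the sparse case
\begin{equation}\label{eq:I}
I:=\rho M^{2-d}\int\frac{\hat h(k)}{1+\psi(k)}\dd k\le C\varpi .
\end{equation}
Fourier inversion gives $\|G_1\|_\infty\le CI$. By \eqref{eq:UG} we have $G_1\ge(1-\|G_1\|_\infty)U_1$, so that
\begin{equation}\label{eq:UleG}
\IP_y[\tau\le3]\le e^3U_1(y)\le CG_1(y)\le C\varpi .
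\end{equation}

\emph{Proof of (c).} Here $\|G_\mu\|_\infty\le C\rho M^{2-d}\int\hat h/\psi\le C\rho$ for all $\mu$. So $G_\mu\le(1+C\rho)U_\mu$ by \eqref{eq:UG}. Integrating and letting $\mu\to0$ gives $\gamma_N\ge1/(1+C\rho)$. Until $|D|\le2\eps$, the process $D/\eps$ is a time change of a transient walk which does not depend on $N$. Hence $\IP_y[\tau<\infty]\to0$ as $|y|/\eps\to\infty$. By (a), for each fixed $R$,
\begin{equation}\label{eq:far}
\sup_y\IP_y\big[\tau>\ee_\mu,\ |D_{\ee_\mu}|\le R\eps\big]\to0\qquad\text{as }\mu/\nu\to0 .
\end{equation}
Therefore $\IP_y[t<\tau<\infty]\le C\IP_y[\ee_{1/t}<\tau<\infty]\to0$ uniformly in $y$.

\emph{Proof of (d).} In the plane $\rr=2\pi m_N\rho h$. We have $T_{2t}h\le C\nu$ for all $t$. For $t\ge1/\nu$, Lemma~\ref{lem:walk} shows that $T_{2t}h$ is within $C\nu^{-1}t^{-2}$ of the Gaussian density of variance $2m_Nt$. Hence
\[
G_\mu(y)=\frac\rho2\int_{1/\nu}^\infty e^{-\mu t-|y|^2/(4m_Nt)}\frac{\mathrm dt}t+\cO(\rho)
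=\rho\big(\Lambda(1/\mu)-\Lambda(|y|^2)\big)^++\cO(\rho).
\]
In particular $1+2\Pi G_\mu-G_\mu=\rho\Lambda(1/\mu)+\cO(\rho)$ on the support of $\rr$. So \eqref{eq:UG} becomes
\begin{equation}\label{eq:laplace}
\begin{gathered}
U_\mu(y)\big(\Lambda(1/\mu)+\cO(1)\big)=\big(\Lambda(1/\mu)-\Lambda(|y|^2)\big)^++\cO(1),\\
\IP_h[\tau>\ee_\mu]\big(\Lambda(1/\mu)+\cO(1)\big)=1/\rho .
\end{gathered}
\end{equation}
With \eqref{eq:first} this gives $\IP_0[\tau>\ee_\mu]\le C/(\rho\Lambda(1/\mu))$ for all $\mu$. It also gives $\IP_0[\tau>\ee_\mu]\sim c_\rho/(\rho\Lambda(1/\mu))$ as $\Lambda(1/\mu)\to\infty$. Indeed, if $\nu/\mu\to\infty$ then $x\rho\Lambda(1/\mu)\to0$, and if $\nu/\mu$ is bounded then $\rho\to0$ and both sides tend to $1$.

Write $\Lambda=\Lambda(t)$. For any initial law,
\begin{equation}\label{eq:tauber}
\IP[\tau>\ee_{1/(t\Lambda^2)}]-\Lambda^{-2}\le\IP[\tau>t]\le\IP[\tau>\ee_{\Lambda^2/t}]+e^{-\Lambda^2}.
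\end{equation}
Since $\Lambda(t\Lambda^{\pm2})=\Lambda+\cO(\log\Lambda)$, we obtain \eqref{eq:hit} and \eqref{eq:surv}. These show that $\IP_y[t<\tau\le2t]$ is $o(1)$, and $o(\gamma(t))$ when $y=0$. By the Markov property and \eqref{eq:hit}, it is at least $\eta-o(1)$ times the probability in \eqref{eq:sep}. This proves (d).

Part (e) follows from (b) if $d=1$, from (c) and \eqref{eq:first} if $d\ge3$, and from the estimates just proved if $d=2$. \qed

\subsection{Three lineages - proof of Proposition~\ref{prop:three}}

If $d\ne2$ and the model is sparse, then $\rho\to0$ and all the relevant mergers have vanishing probability by Proposition~\ref{prop:two}(b). So $p_N(t_N)$ and $p_N(2)$ tend to $1$.

If $d\ge3$, the first two assertions follow from Proposition~\ref{prop:two}(c). Suppose in addition that the model is dense and $\chi_N$ is bounded. By \eqref{eq:slow} and \eqref{eq:far}, $\IP_0[\tau>\ee]\sim c_\rho\gamma_N$, and on $\{\tau>\ee\}$ we have $|Z-Z'|/\eps\to\infty$ in probability. With high probability, therefore, $\omega=1$ and $\Xi^3$ never merges. Hence $p_N(t_N)\to1$.

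From now on $d=2$. We note that, in any configuration, three lineages merge all at once at a rate which is at most $\rho$ times their total merger rate.

\begin{lemma}\label{lem:onestep}
Start three lineages at arbitrary points. Let $\tau_{ij}$ be the pairwise merger times and $\tau^*$ their minimum. Put $p_{ij}=\IP[\tau_{ij}\le t]$ and $p=\max p_{ij}$. Then, uniformly as $\Lambda(t)\to\infty$,
\[
\IP[\tau^*\le t]\ge p_{12}+p_{13}+p_{23}-Cp^2-o(1).
\]
\end{lemma}

\begin{proof}
The sum of the $p_{ij}$ equals $\IP[\tau^*\le t]$ plus twice the probability that all three lineages have merged by time $t$. We bound the latter by $Cp^2+o(1)$. Let $\Lambda=\Lambda(t)$ and let $R$ be the smallest initial distance.

Suppose that $R\le\eps\Lambda^4$. Then $\Lambda(R^2)=1/\rho+\cO(\log\Lambda)$. By \eqref{eq:hit}, any two lineages merge within time $t$ with probability at most $p+o(1)$. Also $\rho(1-p)\to0$, so $\rho\le p+o(1)$. By the Markov property at $\tau^*$, the probability in question is at most $3p(\rho+p+o(1))$, which suffices.

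Suppose that $R>\eps\Lambda^4$. By \eqref{eq:hit}, two lineages at distance at least $R/\Lambda^2$ merge within time $t$ with probability at most $p+o(1)$. By symmetry it is therefore enough to show that
\begin{equation}\label{eq:third}
\IP\big[\tau^*=\tau_{12}\le t,\ |\xi^3_{\tau^*}-\xi^1_{\tau^*}|\le R/\Lambda^2\big]\to0 .
\end{equation}
Define a walk $\tilde\xi$, started at $\xi_0^3$, as follows. It copies those jumps of $\xi^3$ at which $\xi^1$ and $\xi^2$ do not move, and it makes additional jumps which bring its jump intensity up to $\nu h$. It never jumps together with $(\xi^1,\xi^2)$. The generator of $(\xi^1,\xi^2,\tilde\xi)$ is thus the sum of those of a pair of lineages and of a single lineage, and $\tilde\xi$ is independent of $(\xi^1,\xi^2)$.

Before $\tau^*$ the additional jumps occur at the rate at which $\xi^3$ merges with another lineage, so their expected number is at most $1$. Hence $|\tilde\xi-\xi^3|\le\eps\Lambda^2\le R/\Lambda^2$ on $[0,\tau^*]$ with high probability. Doob's inequality gives $\IP[\tau^*<R^2/\Lambda^2]\le C\Lambda^{-2}$. Finally, condition on $(\xi^1,\xi^2)$, with $\tau_{12}=s\ge R^2/\Lambda^2$. By Lemma~\ref{lem:walk}, the probability that $|\tilde\xi_s-\xi^1_s|\le2R/\Lambda^2$ is at most $e^{-\nu s}+CR^2/(\Lambda^4s)\le C\Lambda^{-2}$. This proves \eqref{eq:third}.
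\end{proof}

We return to the experiment defining $p_N$, and write $\IP'=\IP[\,\cdot\mid\tau>\ee]$. Fix a small $\eta>0$. Given $s_0\ge0$, define times $s_j$ by
\[
\Lambda_j:=\Lambda(s_j)=(1-\eta)^{-j}\Lambda(s_0).
\]
We always take $\Lambda_0$ large, depending on $\eta$. Then $\Lambda(s_{j+1}-s_j)=\Lambda_{j+1}+\cO(1)$.

\emph{Upper bound.} Let $s_0\ge1/\lambda$. By \eqref{eq:displace}, each separation at time $s_j$ has second moment at most $C(s_j+1/\nu)$ under $\IP'$. By Markov's inequality, all three scales are at most $(1+\eta^2)\Lambda_j$, except with probability $Ce^{-\eta^2\Lambda_j}$. In that case, by \eqref{eq:hit}, each unmerged pair merges during $[s_j,s_{j+1}]$ with probability at least $\eta-2\eta^2$. Some merger then occurs with probability at least $3\eta-C\eta^2$. This is clear if one pair merges with probability at least $3\eta$, and otherwise it follows from Lemma~\ref{lem:onestep}. Thus
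\[
\IP'[\tau^*>s_{j+1}]\le(1-\eta)^{3-C\eta}\,\IP'[\tau^*>s_j]+Ce^{-\eta^2\Lambda_j}.
\]
We have $\IP'[\tau^*>s_0]\le\gamma(s_0)$ and $\gamma(s_0)\ge c/\Lambda_0$, while $\sum_j\Lambda_j^3e^{-\eta^2\Lambda_j}=o(1/\Lambda_0)$ as $\Lambda_0\to\infty$. Iterating,
\begin{equation}\label{eq:upper}
\IP'[\tau^*>t]\le(1+C\eta)\,\gamma(s_0)\big(\Lambda_0/\Lambda(t)\big)^{3-C\eta},\qquad t\ge s_0 .
\end{equation}

If $\alpha=0$, take $s_0=\max\{1/\lambda,C'/\nu\}$ with $C'$ large. Then $\Lambda_0\asymp\Lambda(1/\lambda)$, and \eqref{eq:upper} gives $p_N(t_N)\le C\alpha_N^{-2}\alpha_N^{5/2}\to0$. This completes the proof for $\alpha=0$.

If $\alpha>0$, then $\Lambda_*:=\Lambda(1/\lambda)\to\infty$, and by \eqref{eq:surv}
\begin{equation}\label{eq:alpha}
\IP_0[\tau>\ee]\sim\gamma(1/\lambda)\sim c_\rho\gamma_N/\alpha .
\end{equation}
For $\alpha<1$, take $s_0=1/\lambda$ in \eqref{eq:upper} and let $\eta\to0$. We get $\limsup p_N(t_N)\le\alpha^{-2}\alpha^3=\alpha$. For $\alpha=1$ the same bound follows from $\IP'[\tau^*>t_N]\le\gamma(t_N)$.

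\emph{Lower bound for $\alpha>0$.} The time $\lambda\ee$ lies in $[\Lambda_*^{-2},\Lambda_*^2]$ except with probability $\cO(\Lambda_*^{-2})=o(\IP_0[\tau>\ee])$. So \eqref{eq:sep} for $y=0$ shows that $Z-Z'$ has scale at least $(1-\eta/2)\Lambda_*$ with $\IP'$-probability tending to $1$. In particular $\omega\to1$ in $\IP'$-probability, since along subsequences either $\rho\to0$ or $|Z-Z'|/\eps\to\infty$.

Let $s_0$ be the first time at which $\Lambda(s_0)\ge(1-\eta)\Lambda_*$. Call step $j$ \emph{good} if $\tau^*>s_j$ and all three scales at time $s_j$ are at least $(1-\eta^2)\Lambda_j$. If $s_0=0$, step $0$ is always good. Otherwise, condition on $Z-Z'$ having scale at least $(1-\eta/2)\Lambda_*$. By Doob's inequality, the probability that some lineage moves by $|Z-Z'|/4$ before time $s_0$ is at most $Ce^{-\eta\Lambda_*}=o(\gamma(s_0))$. Applying \eqref{eq:sep} to $\Xi^1,\Xi^2$, we see that in both cases step $0$ is good with $\IP'$-probability at least $(1-o(1))\gamma(1/\lambda)$.

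By \eqref{eq:hit}, \eqref{eq:sep} and a union bound, a good step is followed by a good step with probability at least $1-3\eta-4\eta^2\ge(1-\eta)^{3+C\eta}$. The first $j$ with $s_j\ge2$ satisfies $(1-\eta)^j\ge(1-\eta)^2\Lambda_*/\Lambda(2)$. With \eqref{eq:alpha} this gives
\[
\liminf p_N(2)\ge\alpha^{-2}\big((1-\eta)^2\alpha\big)^{3+C\eta}.
\]
Letting $\eta\to0$ and using $p_N(2)\le p_N(t_N)$ completes the proof. \qed

\section{Separation of timescales}\label{sec:timescales}

We regard $X(\phi)=K\int\phi w$ as a function of $w$. Fix $L>\sup_NX^N_0(1)$ and let
\[
\varsigma=L\wedge\inf\{t:X^N_t(1)>L\}.
\]
Constants may now depend on $L$. An event changes the mass by at most $\delta$, and $\delta\to0$ by \eqref{eq:orders}. For a function $H$ of $(w,\zeta)$, define the seminorm
\[
\av H=\IE\Big[\sup_{t\le\varsigma}\Big|\int_0^tH(w_s,\zeta_s)\dd s\Big|\Big].
\]
We write $|H|_*$ for the smallest constant which, on $\{X(1)\le L+1\}$ and for all $\zeta$, bounds both $|H|$ and the Lipschitz constant of $H$ for the distance $K\|w-w'\|_1$. Pointwise estimates below are understood on $\{X(1)\le L\}$ when they involve $|\cdot|_*$.

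\subsection{The generator}

Let $\bar f(x)$ be the average of $f$ over $B(x)$, and let $\tilde\phi=h*\phi$. Define
\[
\nabla_fF(w)=\frac1{\rho|B|}\int\bar f(x)\big(F(w^{x,1})-F(w^{x,0})\big)\dd x .
\]
Since $K\|w^{x,1}-w^{x,0}\|_1=\delta$, we see that $|\nabla_fF|$ is at most $K\|f\|_1$ times the Lipschitz constant of $F$. Also $\nabla_fX(\phi)=K\int f\tilde\phi$. The identity
\[
\frac{(1+\theta\zeta)w}{1+\theta\zeta w}=w+\theta\zeta w(1-w)-\theta^2\frac{w^2(1-w)}{1+\theta\zeta w}
\]
splits selection into a centred part and a loss. Accordingly, the generator of $(w_t,\zeta_t)$ is
\begin{equation}\label{eq:generator}
\cL F=AF+\sqrt\lambda\beta\,S^\zeta F-\cD^\zeta F+\lambda(\pi F-F),
\end{equation}
where $\pi F$ is the average of $F$ over $\zeta$, and
\[
S^\zeta=\nabla_{\zeta w(1-w)},\qquad \cD^\zeta=\sqrt\lambda\beta\theta\,\nabla_{w^2(1-w)/(1+\theta\zeta w)} .
\]

All errors will be expressed through the heterozygosity and the loss,
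\[
\cH=\ell K\int\bar w(1-\bar w),\qquad
\cK_\phi=\cD^\zeta X(\phi)=\sqrt\lambda\beta\theta K\int\tilde\phi\,\frac{w^2(1-w)}{1+\theta\zeta w},\qquad \cK=\cK_1 .
\]
By Jensen's inequality $\overline{w(1-w)}\le\bar w(1-\bar w)$, so
\begin{equation}\label{eq:SD}
\beta|S^\zeta F|\le C|F|_*\cH,\qquad |\cD^\zeta F|\le|F|_*\cK .
\end{equation}
An event at $x$ moves $w$ by the distance $\delta|\iota-\bar w(x)|$, and
\begin{equation}\label{eq:variance}
\IE\big[(\iota-\bar w(x))^2\big]=(1+\cO(\vs))\,\bar w(x)(1-\bar w(x)).
\end{equation}
Since $\nu\delta=a_N\ell$, the rate at which reproduction events produce quadratic variation satisfies
\[
\Gamma(F):=\frac\nu{\rho|B|}\int\IE\big[|F(w^{x,\iota})-F(w)|^2\big]\dd x\le C|F|_*^2\cH .
\]
In the same way, using $\sqrt\lambda\beta\delta\le\nu\delta$, each of the operators $\mathcal B=A$ and $\mathcal B=\sqrt\lambda\beta S^\zeta$ satisfies
\begin{equation}\label{eq:leibniz}
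|\mathcal B(F_1F_2)-F_1\mathcal BF_2-F_2\mathcal BF_1|\le C|F_1|_*|F_2|_*\cH .
\end{equation}

Let $G=F+F'$, where $F$ does not depend on $\zeta$ and $\pi F'=0$. Up to time $\varsigma$, the process $G(w_t,\zeta_t)-\int_0^t\cL G\dd s$ is a martingale whose predictable quadratic variation grows at rate
\begin{equation}\label{eq:bracket}
\Gamma(G)+\lambda (F')^2+\lambda\pi\big((F')^2\big).
\end{equation}
Doob's inequality therefore gives
\begin{equation}\label{eq:dynkin}
\av{\cL G}\le C|G|_*\big(1+\av\cH^{1/2}\big)+C\av{\lambda (F')^2+\lambda\pi((F')^2)}^{1/2}.
\end{equation}

\subsection{Polynomial test functions}

An \emph{elementary function} of degree $n\ge1$ has the form $K\int f(x)\prod_{i=1}^nw(x+y_i)\dd x$ with $\|f\|_\infty\le1$. The constant $1$ is elementary of degree $0$. A \emph{polynomial} is an integral of elementary functions of degree at most $4$ against a finite signed measure. We let $\|F\|$ be the infimum of the total variation of such measures. Clearly $|F|_*\le C\|F\|$, and $F$ is Lipschitz on the whole state space with constant $4\|F\|$. The operator $A$ is bounded for this norm, and $P_tF-F=\int_0^tAP_sF\dd s$.

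\begin{lemma}\label{lem:poly}
The semigroup $P_t$ increases neither the degree nor the norm of a polynomial. If $F$ has degree $n\le3$, then $S^\zeta F$ has degree at most $n+1$, and $\|P_tS^\zeta F\|\le C\gamma(t)\|F\|$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:dual} and the translation invariance of the lineages. For a monomial $\Phi=\prod_iw(y_i)$, with $I_x=\{i:y_i\in B(x)\}$,
\[
\Phi(w^{x,1})-\Phi(w^{x,0})=\sum_{\emptyset\ne I\subset I_x}\rho^{|I|}(1-\rho)^{|I_x\setminus I|}\prod_{i\notin I}w(y_i).
\]
The coefficients add up to at most $\rho|I_x|$, and $\int|I_x|\dd x=n|B|$. So, for elementary $F$, the function $S^\zeta F$ is a mixture, of total weight at most $n$, of functions
\[
K\int f(x)\zeta(x+z)\big(w(x+z)-w(x+z)^2\big)\prod_{i\notin I}w(x+y_i)\dd x .
\]
Apply \eqref{eq:dual} with two lineages, labelled $0$ and $0'$, started at $z$. The bracket becomes $\iota_0(1-\iota_{0'})$. It vanishes unless these two lineages are still separate at time $t$, an event of probability $\gamma(t)$.
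\end{proof}

\subsection{Perturbed test functions}

The next proposition is the main tool of the paper. It requires no assumption on $\chi_N$.

\begin{proposition}\label{prop:corrector}
We have $\av\cH\le C$. Put $\Theta=\sqrt\kappa+\kappa\av\cH$, so that $\Theta\le C\kappa$. Then $\av\cK\le C\Theta$, and for polynomials $F_1,F_2$ of degree at most $3$,
\begin{gather}
\av{F_1AF_2+F_2AF_1}\le C\Theta\|F_1\|\|F_2\|,\label{eq:key}\\
\av{F_1F_2-P_tF_1\,P_tF_2}\le C\Theta t\|F_1\|\|F_2\|.\label{eq:replace}
\end{gather}
In particular $\av{F_1-P_tF_1}\le C\Theta t\|F_1\|$.
\end{proposition}

\begin{proof}
Let $\|F_1\|,\|F_2\|\le1$. Put $G=F_1F_2+F'$, where
\begin{equation}\label{eq:corrector}
F'=\sqrt\lambda\beta\int_0^\infty e^{-\lambda t}\big(P_tS^\zeta F_1\cdot P_tF_2+P_tF_1\cdot P_tS^\zeta F_2\big)\dd t .
\end{equation}
This is linear in $\zeta$, so $\pi F'=0$. By Lemma~\ref{lem:poly} and Proposition~\ref{prop:two}(e),
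\[
|F'|_*\le C\beta\lambda^{-1/2}\IP_0[\tau>\ee_\lambda]\le C\kappa/\sqrt\lambda\to0 .
\]
Since $\beta|S^\zeta F_i|\le C\cH$ everywhere, we also have $\sqrt\lambda|F'|\le C\cH'$, where $\cH'=\int_0^\infty\lambda e^{-\lambda t}P_t\cH\dd t$. So $\lambda(F')^2\le C\kappa\cH'$, and \eqref{eq:dynkin} gives
\[
\av{\cL G}\le C\Theta',\qquad\text{where }\Theta'=1+\kappa\av\cH+(\kappa\av{\cH'})^{1/2}.
\]
By \eqref{eq:leibniz} and integration by parts in $t$,
\[
(A-\lambda)F'=-\sqrt\lambda\beta\,(F_2S^\zeta F_1+F_1S^\zeta F_2)+\cO(\cH)=-\sqrt\lambda\beta\,S^\zeta(F_1F_2)+\cO(\cH).
\]
The diverging term in $\cL G$ therefore cancels. By \eqref{eq:SD}, $\sqrt\lambda\beta S^\zeta F'=\cO(\kappa\cH)$. We are left with
\begin{equation}\label{eq:LG}
\cL G=F_1AF_2+F_2AF_1-\cD^\zeta G+\cO(\kappa\cH).
\end{equation}

First take $F_1=X(1)$ and $F_2=1$. Then $AF_1=AF_2=0$ and $\cD^\zeta G=(1+o(1))\cK$. As $\av\cK$ is finite for each $N$, we get $\av\cK\le C\Theta'$. For general $F_1,F_2$ we have $|\cD^\zeta G|\le C\cK$, so \eqref{eq:LG} gives \eqref{eq:key} with $\Theta'$ in place of $\Theta$. Applying this to $P_sF_1,P_sF_2$ and integrating over $s\le t$ gives \eqref{eq:replace}, again with $\Theta'$.

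It remains to bound $\av H$ for $H=\cH$ and $H=\cH'$. Both are polynomials with $\|H\|\le2\ell$, which gives the crude bound $\Theta'\le C\ell^2$. Hence $\av{H-P_{t_N}H}\le C\ell^3t_N\to0$. By \eqref{eq:dual}, $0\le P_{t_N}H\le\ell\bar\gamma(t_N)X(1)\le C$. So $\av H\le C$, and $\Theta'\le C\Theta$.
\end{proof}

We record three consequences.

\begin{lemma}\label{lem:average}
For polynomials $F_1^\zeta,F_2^\zeta$ which depend on the environment,
\[
\av{F_1^\zeta F_2^\zeta-\pi(F_1F_2)}\le C\sqrt\lambda\,\eta,\qquad\text{where }
\eta=\int_0^\infty e^{-\lambda t}\sup_\zeta\|P_tF_1^\zeta\|\|P_tF_2^\zeta\|\dd t .
\]
\end{lemma}

\begin{proof}
Let $F'=\int_0^\infty e^{-\lambda t}\big(P_tF_1^\zeta P_tF_2^\zeta-\pi(P_tF_1P_tF_2)\big)\dd t$. Then $\pi F'=0$ and $|F'|_*\le C\eta$. As above,
\[
\cL F'=-F_1^\zeta F_2^\zeta+\pi(F_1F_2)+\cO\big(\eta\sqrt\lambda\,\cH+\eta\cK\big).
\]
Now use \eqref{eq:dynkin} and $\av\cK\le C\kappa\le C\sqrt\lambda$.
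\end{proof}

\begin{lemma}\label{lem:shift}
For measurable $f$ with $\|f\|_\infty\le1$, $v\in\IR^d$ and $t>0$,
\[
\av{X(f)-X(f(\cdot+v))}\le C\big(\ell t+|v|t^{-1/2}+(\nu t)^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
We have $P_tX(f)=X(T_tf)$, so by \eqref{eq:replace} we may replace $f$ by $T_tf$ at a cost of $C\ell t$. By Lemma~\ref{lem:walk}, $T_tf$ is within $C(\nu t)^{-1/2}$ of a function with Lipschitz constant $Ct^{-1/2}$.
\end{proof}

The third consequence controls the nonlinear terms. Put $W(y)=K\int w(x)w(x+y)\dd x$.

\begin{lemma}\label{lem:pair}
Suppose that $\Theta=o(K)$. This holds if $d\ne2$, if $\alpha>0$, if $\rho\to0$, or if $\chi_N$ is bounded. Then, uniformly in $y$,
\begin{equation}\label{eq:pair}
\av{W(y)}\le C\,\IP_y[\tau\le1]+o(1).
\end{equation}
Consequently, under $\IP_0$ or $\IP_h$, and for $t=t_N$ or $t=t_N+\ee_\lambda$,
\begin{equation}\label{eq:pair2}
\ell\,\IE\big[\av{W(D_t)};\tau>t\big]\to0 .
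\end{equation}
\end{lemma}

\begin{proof}
If $d\ne2$ or $\alpha>0$, then $\Theta$ is bounded. If $d=2$, then $\Theta/K\le C\kappa/K\le C/\Lambda(1/\lambda)$. This tends to $0$ if $\rho\to0$, and by \eqref{eq:slow} also if $\chi_N$ is bounded.

Choose $\mu$ with $\Theta\ll\mu\ll\min\{\nu,K^{2/d}\}$. By \eqref{eq:replace} we may replace $W(y)$, at a cost of $C\Theta/\mu$, by
\[
\IE\big[P_{\ee_\mu}W(y)\big]=\IP_y[\tau\le\ee_\mu]\,X(1)+\mu R_\mu W(y).
\]
As a function of $y$, $W$ satisfies $0\le W\le L$ and $\|W\|_1\le L^2/K$. So the last term tends to $0$ uniformly, by Proposition~\ref{prop:two}(a). This proves \eqref{eq:pair}. By the Markov property, the left side of \eqref{eq:pair2} is at most $C\ell\,\IP[t_N<\tau\le3]+o(1)\,\ell\,\IP[\tau>t_N]$, which tends to $0$ by Proposition~\ref{prop:two}(e).
\end{proof}

\section{Scaling limits of the SLFV - the martingale problem}\label{sec:mp}

Fix $\phi\in C^3_b(\IR^d)$. For $F_1=X(\phi)$ and $F_2=1$, the function \eqref{eq:corrector} equals $Y^\zeta/\sqrt\lambda$, where
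\[
Y^\zeta=\beta\,\IE\big[P_{\ee_\lambda}S^\zeta X(\phi)\big],\qquad \|Y^\zeta\|\le C\kappa .
\]
For $G=X(\phi)+Y^\zeta/\sqrt\lambda$ the cancellation is exact:
\begin{equation}\label{eq:exact}
\cL G=\nu X(\tilde\phi-\phi)+\beta S^\zeta Y^\zeta-\cK_\phi-\lambda^{-1/2}\cD^\zeta Y^\zeta .
\end{equation}
Let $\mathsf M^N(\phi)$ be the martingale associated with $G$, started at $0$ and stopped at $\varsigma$. Its jumps are bounded by $C(\delta+\kappa/\sqrt\lambda)$, which tends to $0$. We write $\approx$ if the supremum over $t\le\varsigma$ of the difference between the two sides tends to $0$ in $L^1$.

\begin{proposition}\label{prop:drift}
With $g_N=b^2p_N(t_N)$,
\[
X^N_t(\phi)\approx X^N_0(\phi)+\int_0^tX^N_s\big(\tfrac m2\Delta\phi+g_N\phi\big)\dd s-\int_0^t\cK_\phi(w_s,\zeta_s)\dd s+\mathsf M^N_t(\phi).
\]
In particular, taking $\phi=1$ gives $\av\cK\le C$.
\end{proposition}

\begin{proposition}\label{prop:qv}
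If $\Theta=o(K)$, then $\av{\cH-X(1)}\to0$ and
\[
\langle\mathsf M^N(\phi)\rangle_t\approx\int_0^t\Big(aX^N_s(\phi^2)+2b^2\iint q(x,y)\phi(x)\phi(y)X^N_s(\mathrm dx)X^N_s(\mathrm dy)\Big)\dd s .
\]
\end{proposition}

\begin{proposition}\label{prop:limit}
Suppose that $\chi_N$ is bounded, and that there is a constant $g'$ such that $\av{\cK_\phi-g'X(\phi)}\to0$ for all $L$ and $\phi$. Then $X^N$ converges weakly to $\mathrm{SBMRE}(m,\alpha b^2-g',a,2b^2)$.
\end{proposition}

\subsection{The drift - proof of Proposition~\ref{prop:drift}}

By Taylor's formula, $\nu(\tilde\phi-\phi)\to\frac m2\Delta\phi$ uniformly. The function $G-X(\phi)$ tends to $0$ uniformly, and the last term of \eqref{eq:exact} has seminorm at most $C\kappa^2/\sqrt\lambda\to0$. By Lemma~\ref{lem:poly}, $\|P_t\beta S^\zeta Y^\zeta\|\le C\ell\kappa\gamma(t)$. So Lemma~\ref{lem:average} allows us to replace $\beta S^\zeta Y^\zeta$ by its average $H$ over $\zeta$, again at a cost of $C\kappa^2/\sqrt\lambda$. We must show that $\av{H-g_NX(\phi)}\to0$.

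Let $\Phi_{y_1,y_2}=\frac12(w(y_1)+w(y_2))-w(y_1)w(y_2)$. By \eqref{eq:dual},
\[
Y^\zeta=\beta K\int\zeta(x)\tilde\phi(x)\,\IE\big[\Phi_{x+\xi^1_\ee,\,x+\xi^2_\ee};\tau>\ee\big]\dd x .
\]
A direct calculation gives
\[
\Phi_{y_1,y_2}(w^{x,1})-\Phi_{y_1,y_2}(w^{x,0})=\rho\sum_{i\ne j}\ind_{B(x)}(y_i)\big(1-\rho\ind_{B(x)}(y_j)\big)\big(\tfrac12-w(y_j)\big).
\]
The two lineages are exchangeable, so in the notation of Proposition~\ref{prop:three},
\[
H=\beta^2\,\IE\Big[\omega K\int f_Z(x)\,w(x+Z)\big(1-w(x+Z)\big)\big(1-2w(x+Z')\big)\dd x;\ \tau>\ee\Big],
\]
where $f_Z(x)=\tilde\phi(x)q(x,x+Z)$. This is a polynomial of degree $3$ and norm at most $C\ell^2$. Hence $\av{H-P_{t_N}H}\le C\ell^3t_N\to0$.

We compute $P_{t_N}H$ from the lineages $\Xi^i=\Xi^i_{t_N}$. After symmetrising in the first two labels, the product of the three factors involving $w$ becomes the expectation of
\[
\tfrac12(\iota_1+\iota_2-2\iota_1\iota_2)(1-2\iota_3).
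\]
This vanishes if lineages $1$ and $2$ have merged. There are two other cases.

\emph{Lineage $3$ has merged with exactly one of the others.} The expression then equals $\pm\frac12(\iota_1-\iota_2)$. After integration in $x$ it gives $\pm\frac12X\big(f_Z(\cdot-\Xi^1)-f_Z(\cdot-\Xi^2)\big)$. We have $\IE|\Xi^1-\Xi^2|\le Ct_N^{1/2}$. By Lemma~\ref{lem:shift} with $t=t_N^{1/2}$, the contribution of this case has seminorm at most
\[
C\ell^2\big(\ell t_N^{1/2}+t_N^{1/4}+\nu^{-1/2}t_N^{-1/4}\big)\to0 .
\]

\emph{No merger has occurred.} Let $\mathbb Q_N$ be the measure $\beta^2\omega\ind\{\tau>\ee,\tau^*>t_N\}\dd\IP$. Its mass is $b_N^2p_N(t_N)$. The contribution of this case is
\begin{equation}\label{eq:nomerger}
\int X\big(f_Z(\cdot-\Xi^1)\big)\dd\mathbb Q_N+\cO\Big(\sum_{i<j}\int W(\Xi^i-\Xi^j)\dd\mathbb Q_N\Big).
\end{equation}
If $\alpha=0$, then $d=2$ and $p_N(t_N)\to0$, and there is nothing more to prove. If $\alpha>0$, we may use \eqref{eq:pair}. By the Markov property and Proposition~\ref{prop:three}, the error term in \eqref{eq:nomerger} has seminorm at most $C(p_N(t_N)-p_N(2))+o(1)\to0$. Given $Z$ and $Z'$, the event $\{\tau^*>t_N\}$ has probability at most $\gamma(t_N)\le C/\ell$. So by \eqref{eq:displace},
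\[
\int\big(|Z|^2+|\Xi^1|^2\big)\dd\mathbb Q_N\le C\big(\kappa/\lambda+\ell^2t_N\big)\to0 .
\]
Since $q$ is uniformly continuous and $q(x,x)=1$, the first term of \eqref{eq:nomerger} equals $g_NX(\phi)+o(1)$, uniformly on $\{X(1)\le L\}$. \qed

\subsection{The quadratic variation - proof of Proposition~\ref{prop:qv}}

By \eqref{eq:bracket}, the quadratic variation grows at rate $\Gamma(G)+(Y^\zeta)^2+\pi(Y^2)$.

\emph{Reproduction.} The function $\iota-w$ has constant sign and $|Y^\zeta|_*/\sqrt\lambda\to0$. Therefore an event at $x$ changes $G$ by $\delta(\iota-\bar w(x))(\phi(x)+o(1))$. By \eqref{eq:variance},
\[
\Gamma(G)=a_N\cH_\phi+o(1)\cH,\qquad\text{where }\cH_\phi=\ell K\int\phi^2\,\bar w(1-\bar w).
\]
By \eqref{eq:replace} we may replace $\cH_\phi$ by $P_{t_N}\cH_\phi$. Start two lineages independently and uniformly in $B(0)$. By \eqref{eq:dual},
\[
P_{t_N}\cH_\phi=\ell\,\IE\big[X\big(\phi^2(\cdot-\xi^1_{t_N})\big)+\cO(W(D_{t_N}));\ \tau>t_N\big].
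\]
The term involving $W$ is negligible by \eqref{eq:pair2}. Since $\ell\bar\gamma(t_N)\to1$ and $\ell\,\IE|\xi^1_{t_N}|\to0$, we obtain $\av{\cH_\phi-X(\phi^2)}\to0$. The case $\phi=1$ is the first assertion.

\emph{Environment.} By Lemma~\ref{lem:average}, $\av{(Y^\zeta)^2-\pi(Y^2)}\le C\kappa^2/\sqrt\lambda\to0$. Applying \eqref{eq:replace} for each fixed value of $\zeta$ and averaging, we get $\av{\pi(Y^2)-\pi((P_{t_N}Y)^2)}\le C\kappa^3t_N\to0$. Let $t=t_N+\ee_\lambda$ and start two lineages at $0$. By \eqref{eq:dual},
\[
P_{t_N}Y^\zeta=\iint(\zeta\tilde\phi)(x-z)\,\mathfrak n_N(\mathrm dz)X(\mathrm dx)+\cO\big(\ell\,\IE[W(D_t);\tau>t]\big),
\]
where $\mathfrak n_N=\beta\,\IP[\xi^1_t\in\cdot\,,\tau>t]$. By Proposition~\ref{prop:two}(e), both terms are bounded and the mass of $\mathfrak n_N$ tends to $b$. The second term is negligible by \eqref{eq:pair2}. By optional stopping, as in \eqref{eq:displace}, the second moment of $\mathfrak n_N$ is at most $C(\ell t_N+\kappa/\lambda)\to0$. Squaring the first term and averaging over $\zeta$ therefore gives
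\[
b^2\iint q(x,y)\phi(x)\phi(y)X(\mathrm dx)X(\mathrm dy)+o(1),
\]
uniformly on $\{X(1)\le L\}$. \qed

\subsection{Intensity estimate and proof of Proposition~\ref{prop:limit}}

We first make no assumption on $\chi_N$. The sequence $g_N$ is bounded, and $\cK_\phi\ge0$ for $\phi\ge0$. Let $t\le T<L$ and let $\varsigma'\le\varsigma\wedge T$ be a stopping time. Proposition~\ref{prop:drift} and Gr\"onwall's inequality give
\begin{equation}\label{eq:intensity}
\IE\big[X^N_{\varsigma'}(1);t\le\varsigma'\big]\le C_T\,\IE\big[X^N_t(1);t\le\varsigma'\big]+o(1),
\end{equation}
uniformly in $t$ and $\varsigma'$, with $C_T$ independent of $L$. Taking $t=0$ and $\varsigma'=\varsigma\wedge T$, we get
\begin{equation}\label{eq:mass}
\limsup_N\IP[\varsigma\le T]\le C_TX_0(1)/L .
\end{equation}
Next let $\phi_R=\phi_1(\cdot/R)$, where $\phi_1\ge0$ is smooth, vanishes on $\{|x|\le1\}$ and equals $1$ on $\{|x|\ge2\}$. The same argument gives
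\[
\IE\big[X^N_{\varsigma'}(\phi_R)\big]\le C\big(X_0^N(\phi_R)+R^{-2}\big)+o(1).
\]
Apply this at the first time that $X^N(\phi_R)$ exceeds a given level, capped at $\varsigma\wedge T$. With \eqref{eq:mass}, this yields compact containment in $\mathcal M_F(\IR^d)$.

Now assume the hypotheses of Proposition~\ref{prop:limit}. Then $\Theta=o(K)$ by Lemma~\ref{lem:pair}, and $g_N\to\alpha b^2$ by Proposition~\ref{prop:three}. By Propositions~\ref{prop:drift} and~\ref{prop:qv}, up to time $\varsigma$ and up to a vanishing error, $X^N(\phi)$ is a semimartingale with vanishing jumps, whose drift and quadratic variation are asymptotically Lipschitz in time. By \eqref{eq:mass} and the Aldous--Rebolledo criterion, $X^N(\phi)$ is tight and its limit points are continuous. By Jakubowski's criterion \citep[Theorem~II.4.1]{Pe} the same holds for $X^N$. The drift and the quadratic variation are time integrals of continuous functions of the measure, which are bounded up to time $\varsigma$. Hence every limit point solves the martingale problem of Definition~\ref{def:sbmre} with parameters $(m,\alpha b^2-g',a,2b^2)$. The solution is unique by Appendix~\ref{app:unique}. \qed

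\section{The loss term - proof of the main results}\label{sec:loss}

Put $V_\phi=\beta K\int\tilde\phi\,w^2(1-w)$ and $V=V_1$. Since $\theta\le\theta^*<1$,
\begin{equation}\label{eq:KV}
\cK\asymp\sqrt\lambda\,\theta V=\chi_NV/\varpi .
\end{equation}
We also have $\sqrt\lambda\,\theta/\nu=\vs\theta^2/\beta\to0$. In particular,
\begin{equation}\label{eq:chi}
\text{if }\chi_N\ge c,\text{ then }\nu\varpi\to\infty\text{ and }\lambda^{-1/2}\le C\varpi .
\end{equation}
The theorems rest on three estimates, which we prove below.

\begin{proposition}\label{prop:upper}
$\av V\le C(\varpi+1/\nu)$.
\end{proposition}

\begin{proposition}\label{prop:asymptotic}
Let $d\ge3$, or let $d=2$ and $\log J=o(\log M)$. Suppose that $\chi_N\ge c$ and $\Theta=o(K)$. Then $Q_N\asymp\varpi$ and $\av{V_\phi-bQ_NX(\phi)}=o(\varpi)$. In the sparse case, also $\av{K\int w^3}=o(\varpi)$.
\end{proposition}

\begin{proposition}\label{prop:lower}
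If $\chi_N\ge c$ and $\av V=o(\varpi)$, then $\av{X(1)}\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\chi_N\to0$, then \eqref{eq:KV} and Proposition~\ref{prop:upper} give $\av\cK\le C(\chi_N+\vs)\to0$. As $|\cK_\phi|\le\|\phi\|_\infty\cK$, convergence follows from Proposition~\ref{prop:limit} with $g'=0$.

Let $\chi_N\to\infty$. Since $\av\cK\le C$, we have $\av V=o(\varpi)$, and so $\av{X(1)}\to0$. Hence there are times $t=t(N)\le t_0$ with $\IE[X^N_t(1);t\le\varsigma]\to0$. Apply \eqref{eq:intensity} at the first time after $t$ that the mass exceeds a given level, capped at $\varsigma\wedge T$. Then let $L\to\infty$, using \eqref{eq:mass}. This proves (ii).

Finally, suppose that $X^N$ converges to the process $X$ in (i) but $\chi_N\not\to0$. As $X$ is continuous and $X_0\ne0$, part (ii) shows that $\chi_N$ is bounded. Pass to a subsequence with $\chi_N\ge c$. By Propositions~\ref{prop:drift} and~\ref{prop:three},
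\[
\av\cK=X_0(1)+\alpha b^2\,\IE\int_0^\varsigma X^N_s(1)\dd s-\IE\big[X^N_\varsigma(1)\big]+o(1).
\]
For all but countably many $L$, the time $\varsigma$ is a functional of the path which is almost surely continuous at $X$. For such $L$ the right side converges to the same expression for $X$, which is $0$ by optional stopping. So $\av V=o(\varpi)$, and Proposition~\ref{prop:lower} gives $\IE\int_0^\varsigma X_s(1)\dd s=0$. This contradicts $X_0\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We always have $Q_N\le C\varpi$; this is trivial in the dense case and follows from Proposition~\ref{prop:two}(b) in the sparse case. So $\chi_N\ge c$. The bound $Q_N\ge c\varpi$ is proved in Section~\ref{sec:asymptotic} without any assumption on $\Theta$. Hence $\chi_N\asymp1$, and $\Theta=o(K)$ by Lemma~\ref{lem:pair}. Now
\[
\big|\cK_\phi-\sqrt\lambda\,\theta V_\phi\big|\le C\varpi^{-1}\theta\beta K\int w^3(1-w).
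\]
In the dense case $\theta\to0$ and the right side is at most $C\theta\cH$. In the sparse case it is negligible by Proposition~\ref{prop:asymptotic}. The same proposition then gives $\av{\cK_\phi-\chi bX(\phi)}\to0$, and Proposition~\ref{prop:limit} applies.
\end{proof}

\subsection{Upper bound - proof of Proposition~\ref{prop:upper}}

In the dense case it is enough to note that $V\le C\cH$. In the sparse case $\ell$ and $\Theta$ are bounded, and $1/K\asymp\rho M^{2-d}$. Let $\hat X(k)=\int e^{ik\cdot x}X(\mathrm dx)$, so that $A\hat X(k)=-\psi(k)\hat X(k)$. Apply \eqref{eq:key} with $F_1=F_2$ equal to the real part of $\hat X(k)$, and then to its imaginary part. Together with $|\hat X(k)|\le L$, this gives
\begin{equation}\label{eq:energy}
\av{|\hat X(k)|^2}\le\frac C{1+\psi(k)}.
\end{equation}
By Plancherel's formula and \eqref{eq:I}, $\av{K\int\bar w^2}\le CI\le C\varpi$. A direct calculation gives
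\[
\nu^{-1}AW(0)=-(2-\rho)W(0)+2(1-\rho)K\int\bar w^2+\rho X(1).
\]
By \eqref{eq:key}, the left side has seminorm at most $C/\nu$. As $\rho\le\varpi$, we conclude that
\begin{equation}\label{eq:W0}
\av{W(0)}\le C(\varpi+1/\nu).
\end{equation}
Finally $V\le CW(0)$. \qed

\subsection{Asymptotics - proof of Proposition~\ref{prop:asymptotic}}\label{sec:asymptotic}

Start three lineages at $0$ and let $E_t=\{\tau_{12}\le t<\tau_{13}\}$. Then $\IP[E_1]=\gamma(1)Q_N$, so $\beta\IP[E_1]\sim bQ_N$.

\emph{The size of $Q_N$.} We have already seen that $Q_N\le C\varpi$. With probability at least $c\rho$, the first event which affects the lineages occurs before time $1$ and marks exactly the first two. So $\IP[E_1]\ge c\rho\bar\gamma(1)$ and $Q_N\ge c\rho$. This suffices unless $d=2$ and $\rho\to0$. In that case \eqref{eq:laplace} gives
\[
\IP_y[\tau>\ee_\mu]\ge\frac{1/\rho-C}{\Lambda(1/\mu)+C}\qquad\text{for all }y,
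\]
so $\inf_y\IP_y[\tau>1]\ge c/\ell$ by \eqref{eq:tauber}. Taking $\mu=M$ in \eqref{eq:laplace} and using \eqref{eq:chi}, we also get $\IP_0[\tau\le1]\ge U_M(0)-e^{-M}\ge c\varpi$. The probability that exactly two groups remain at time $1$ is $3\IP[E_1]$. By the Markov property at the first merger,
\[
3\IP[E_1]\ge(1-\rho)\,\IP_0[\tau\le1]\,\inf_y\IP_y[\tau>1]\ge c\varpi/\ell .
\]
Hence $Q_N\asymp\varpi$.

\emph{Choice of a time.} We claim that there is a time $t$, deterministic or independent of the lineages, such that each of
\begin{equation}\label{eq:time}
\ell^2\,\IE[t],\qquad \ell\,\IE_0\big[\av{W(D_t)};\tau>t\big],\qquad \ell\,\IP_0[t<\tau\le1]
\end{equation}
is $o(\varpi)$. In the dense case $t=t_N$ works, by \eqref{eq:pair2} and Proposition~\ref{prop:two}(e).

In the sparse case take $t=\ee_\mu$, where $1/\varpi\ll\mu\ll\nu$, and $\log\mu=o(\log M)$ if $d=2$. Such a $\mu$ exists by \eqref{eq:chi} and the hypothesis on $J$. The first quantity in \eqref{eq:time} is then $o(\varpi)$. By \eqref{eq:psi},
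\[
I_\mu:=\rho M^{2-d}\int\frac\mu{\mu+2\psi(k)}\,\frac{\hat h(k)}{1+\psi(k)}\dd k=o(\varpi).
\]
Indeed, $I_\mu\le C\rho\log\mu$ if $d=2$, and if $d\ge3$ one substitutes $k=Mk'$ and uses dominated convergence. The function $W$ has Fourier transform $|\hat X|^2/K$, and
\[
\frac\mu{\mu+2\psi}\le\frac\mu{2\nu}+\frac{\mu\hat h}{\mu+2\psi}.
\]
So Proposition~\ref{prop:two}(a), Fourier inversion, \eqref{eq:energy} and \eqref{eq:W0} give
\[
\av{\mu R_\mu W(0)}\le2\av{\|\mu R^0_\mu W\|_\infty}\le\frac\mu\nu\av{W(0)}+CI_\mu=o(\varpi).
\]
This bounds the second quantity. By \eqref{eq:UleG} and Proposition~\ref{prop:two}(a), the third is at most $C\mu R_\mu G_1(0)\le C\|\mu R_\mu^0G_1\|_\infty\le CI_\mu$. The claim is proved.

\emph{Conclusion.} By \eqref{eq:replace} and \eqref{eq:time}, $\av{V_\phi-\IE[P_tV_\phi]}=o(\varpi)$. Applying \eqref{eq:dual} to $\iota_1\iota_2(1-\iota_3)$,
\[
\IE[P_tV_\phi]=\beta\,\IE\big[X\big(\tilde\phi(\cdot-\xi^1_t)\big);E_t\big]+\cO\big(\ell\,\IE_0[W(D_t);\tau>t]\big).
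\]
By \eqref{eq:time}, the last term has seminorm $o(\varpi)$. Moreover
\[
\beta\big|\IP[E_t]-\IP[E_1]\big|\le C\ell\big(\IP_0[t<\tau\le1]+\IP[t>1]\big)=o(\varpi),
\]
and $\beta\,\IP[|\xi^1_t|>\eta]\le C\ell\,\IE[t]/\eta^2=o(\varpi)$ for each $\eta>0$. Hence the first term is $bQ_NX(\phi)+o(\varpi)$.

In the sparse case the same argument applies to $K\int w^3$, with $E_t$ replaced by the event that all three lineages have merged by time $t$. By Proposition~\ref{prop:two}(b), this event has probability at most $C\varpi(\varpi+\rho)+\IP[t>1]=o(\varpi)$. \qed

\subsection{Lower bound - proof of Proposition~\ref{prop:lower}}

If $\av\cH\to0$, then $\Theta=o(K)$, because $\kappa\le CK$. Proposition~\ref{prop:qv} then gives $\av{X(1)}\to0$. Passing to subsequences, we distinguish three cases.

\emph{Case 1: $d=2$ and $\rho\ge c$.} The value $w'=(1-\rho)w+\rho\iota$ after an event satisfies
\[
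(w')^2(1-w')\ge(1-\rho)^3w^2(1-w)+\iota\rho^2(1-\rho)(1-w).
\]
Hence $AV\ge-3\nu V+c\nu\cH$. By \eqref{eq:key}, $\av\cH\le C\av V+C\ell^2/\nu\to0$.

\emph{Case 2: $d\ge3$, or $d=2$ with $\rho\to0$ and $\log J=o(\log M)$.} Here $\Theta=o(K)$ by Lemma~\ref{lem:pair}, and the claim follows from Proposition~\ref{prop:asymptotic} with $\phi=1$.

\emph{Case 3: $d=1$, or $d=2$ and $J\ge M^c$.} The model is sparse. We show that reproduction keeps the Fourier coefficients of $X$ away from zero. Let $1\le|k|\le\varpi^{-1/4}$, so that $|k|\le CM^{1/2}$ by \eqref{eq:chi}. Let $G=\hat X(k)+F'$, where $F'$ is given by \eqref{eq:corrector} with $F_1=\hat X(k)$ and $F_2=1$. By \eqref{eq:LG} and \eqref{eq:chi}, uniformly in $k$,
\[
|F'|_*\le C\varpi,\qquad |\cL G|\le C\big(|k|^2|\hat X(k)|+\cH+\cK\big).
\]
An event at $x$ changes $G$ by a complex number of modulus $(1+o(1))\delta|\iota-\bar w(x)|$. This is at most $\sigma:=1/|k|$, and by \eqref{eq:variance} we have $\Gamma(G)\ge c\cH$.

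The function $f(z)=\sigma(\sigma^2+|z|^2)^{1/2}$ on $\mathbb C$ is convex and $\sigma$-Lipschitz. On $\{|z|\le2\sigma\}$ its Hessian is at least $5^{-3/2}$. By convexity every jump, including those of the environment, contributes a non-negative second order term to $\cL f(G)$. Therefore
\[
\cL f(G)\ge-\sigma|\cL G|+c\ind\{|G|\le\sigma\}\cH .
\]
Since $0\le f(G)\le C\sigma$, taking expectations at time $\varsigma$ gives
\[
\av{\ind\{|G|\le\sigma\}\cH}\le C|k|\av{|\hat X(k)|}+C/|k| .
\]
On the other hand $\cH\le C$, so $\ind\{|G|>\sigma\}\cH\le C|k|(|\hat X(k)|+\varpi)$. Put $v=Kw(1-w)$. Then $|\hat X(k)-\hat v(k)|\le W(0)$, and $\av{W(0)}\le C\varpi$ by \eqref{eq:W0} and \eqref{eq:chi}. Altogether,
\[
\av\cH\le C\big(|k|\av{|\hat v(k)|}+\varpi^{3/4}+1/|k|\big).
\]

Suppose that $\av\cH\ge c$ along a subsequence. By the Cauchy--Schwarz inequality there is then a constant $R$ such that $\av{|\hat v(k)|^2}\ge c|k|^{-2}$ for $R\le|k|\le\varpi^{-1/4}$. Since $V\ge cK^{-1}\int v^2$, Plancherel's formula gives
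\[
\av V\ge c\rho M^{2-d}\int_{R\le|k|\le\varpi^{-1/4}}\frac{\mathrm dk}{|k|^2}\ge c\varpi ,
\]
where for $d=2$ we used $\log(1/\varpi)\ge c\log M$. This contradicts the hypothesis, so $\av\cH\to0$. \qed

\appendix

\section{A single lineage}\label{app:walk}

We use the following form of the local central limit theorem.

\begin{lemma}\label{lem:walk}
The displacement of a lineage at time $t$ has law $e^{-\nu t}\delta_0+\mathsf p_t(y)\dd y$, where $\mathsf p_t\le Ct^{-d/2}$. Let $\mathsf g_t$ be the centred Gaussian density with variance $m_Nt$ in each coordinate. For $\nu t\ge1$ we have $\|\mathsf p_t-\mathsf g_t\|_\infty\le C(\nu t)^{-1}t^{-d/2}$. For all $t$, the total variation distance between the two laws is at most $C(\nu t)^{-1/2}$.
\end{lemma}

\begin{proof}
For $\nu t\le1$ we have $\mathsf p_t\le\|h\|_\infty\le Ct^{-d/2}$. Let $\nu t\ge1$. The Fourier transform of $\mathsf p_t$ is $e^{-t\psi}-e^{-\nu t}$, which lies between $0$ and $\nu t\,\hat h\,e^{-t\psi}$. For $|k|\le M$ we have $\psi(k)=\frac12m_N|k|^2+\cO(|k|^4/\nu)$, and so
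\[
\big|e^{-t\psi(k)}-e^{-m_Nt|k|^2/2}\big|\le Ct|k|^4\nu^{-1}e^{-ct|k|^2}.
\]
This integrates to $C(\nu t)^{-1}t^{-d/2}$. By \eqref{eq:psi}, all other terms in the inversion formula contribute at most $CM^de^{-c\nu t}$. Finally, the total variation distance is $\int(\mathsf g_t-\mathsf p_t)^+\le CR^d/(\nu t)+Ce^{-cR^2}$ for every $R$. Take $R^d=(\nu t)^{1/2}$.
\end{proof}

\section{Uniqueness for the limiting martingale problem}\label{app:unique}

Let $m=a=1$ and $g=0$. For a finite initial measure and a bounded continuous covariance $cq$, the martingale problem of Definition~\ref{def:sbmre} has exactly one solution in law. This is due to \citet[Theorem~3.1]{My}; see \citet[Remark~1.2 and Appendix~A]{CRZ} for the formulation with a bounded covariance. General $m,a>0$ follow by rescaling time and mass.

The growth rate can be removed by Dawson's Girsanov transformation, as observed by \citet{CDK}. Here is one way to carry it out. For a finite measure $X$, the operator $\mathcal Qf=\int q(\cdot,y)f(y)X(\mathrm dy)$ is non-negative on $L^2(X)$. So the equation $af+c\mathcal Qf=1$ has a solution $f_X$ with $0\le X(f_X)\le X(1)/a$. The equation itself provides a bounded continuous version of $f_X$.

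Given a solution of the martingale problem, let $\mathsf N$ be the integral of $f_{X_s}(x)$ against its martingale measure $\mathsf M$. Then $\mathsf N$ is a functional of the path of $X$, and
\[
\langle\mathsf N,\mathsf M(\phi)\rangle_t=\int_0^tX_s(\phi)\dd s,\qquad \langle\mathsf N\rangle_t\le\frac1a\int_0^tX_s(1)\dd s .
\]
Up to time $\varsigma$, the stochastic exponential of $-g\mathsf N$ is a strictly positive martingale, and the corresponding change of measure turns $g$ into $0$. Hence the law of $X$ up to time $\varsigma$ is determined. Letting $L\to\infty$ gives uniqueness for every $g\in\IR$.

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem[Barton et al.(2010)]{BEV}
N.~H. Barton, A.~M. Etheridge and A.~V\'eber. A new model for evolution in a spatial continuum. \emph{Electron. J. Probab.} 15, 2010.

\bibitem[Biswas et al.(2021)]{BEK}
N.~Biswas, A.~Etheridge and A.~Klimek. The spatial Lambda-Fleming-Viot process with fluctuating selection. \emph{Electron. J. Probab.} 26, 2021.

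\bibitem[Chen et al.(2026)]{CRZ}
Z.-Q. Chen, Y.-X. Ren and G.~Zhao. Persistence and local extinction for superprocesses in random environments. arXiv:2604.20094, 2026.

\bibitem[Chetwynd-Diggle and Etheridge(2018)]{CDE}
J.~A. Chetwynd-Diggle and A.~M. Etheridge. SuperBrownian motion and the spatial Lambda-Fleming-Viot process. \emph{Electron. J. Probab.} 23, 2018.

\bibitem[Chetwynd-Diggle and Klimek(2019)]{CDK}
J.~Chetwynd-Diggle and A.~Klimek. Rare mutations in the spatial Lambda-Fleming-Viot model in a fluctuating environment and SuperBrownian Motion. arXiv:1901.04374, 2019.

\bibitem[Cox et al.(2000)]{CDP}
J.~T. Cox, R.~Durrett and E.~A. Perkins. Rescaled voter models converge to super-Brownian motion. \emph{Ann. Probab.} 28, 2000.

\bibitem[Cox and Griffeath(1986)]{CG}
J.~T. Cox and D.~Griffeath. Diffusive clustering in the two dimensional voter model. \emph{Ann. Probab.} 14, 1986.

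\bibitem[Cox et al.(2010)]{CMP}
J.~T. Cox, M.~Merle and E.~A. Perkins. Coexistence in a two-dimensional Lotka-Volterra model. \emph{Electron. J. Probab.} 15, 2010.

\bibitem[Cox and Perkins(2005)]{CP05}
J.~T. Cox and E.~A. Perkins. Rescaled Lotka-Volterra models converge to super-Brownian motion. \emph{Ann. Probab.} 33, 2005.

\bibitem[Cox and Perkins(2020)]{CP20}
J.~T. Cox and E.~A. Perkins. Rescaling the spatial Lambda-Fleming-Viot process and convergence to super-Brownian motion. \emph{Electron. J. Probab.} 25, 2020. arXiv:1909.03277.

\bibitem[Etheridge et al.(2017)]{EFPS}
A.~Etheridge, N.~Freeman, S.~Penington and D.~Straulino. Branching Brownian motion and selection in the spatial Lambda-Fleming-Viot process. \emph{Ann. Appl. Probab.} 27, 2017.

\bibitem[Klimek and Rosati(2020)]{KR}
A.~Klimek and T.~C. Rosati. The spatial $\Lambda$-Fleming-Viot process in a random environment. arXiv:2004.05931, 2020.

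\bibitem[Kurtz(1973)]{Ku}
T.~G. Kurtz. A limit theorem for perturbed operator semigroups with applications to random evolutions. \emph{J. Funct. Anal.} 12, 1973.

\bibitem[Mytnik(1996)]{My}
L.~Mytnik. Superprocesses in random environments. \emph{Ann. Probab.} 24, 1996.

\bibitem[Perkins(2002)]{Pe}
E.~A. Perkins. Dawson-Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour 1999)}, Lecture Notes in Math. 1781. Springer, 2002.

\end{thebibliography}
\end{document}
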